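\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Bounds for test exponents without semistability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brenner's theorem that, in a normal standard-graded domain of dimension two over a finite field, the homogeneous ideals with at most $n$ generators have a common Frobenius test exponent. The proof rests on Riemann--Roch and Serre duality for curves. It makes no use of semistability, and it removes the lower bound on the characteristic from the theorem. The same argument gives a common tight closure test exponent for these ideals and any fixed homogeneous test element.
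\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a noetherian ring of prime characteristic $p$. For an ideal $I$ and $q=p^e$, write $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of $I$. The Frobenius closure $I^F$ consists of those $f\in R$ which satisfy $f^q\in I^{[q]}$ for some $q$. A number $b$ is a \emph{Frobenius test exponent} for a class of ideals if
$$f\in I^F \quad\Longleftrightarrow\quad f^{p^b}\in I^{[p^b]}$$
for all $I$ in the class and all $f\in R$.

Katzman and Sharp \cite{KS} raised the question of when such a number exists, and they found one for the parameter ideals of a Cohen--Macaulay local ring. Their result has been extended to wider classes of rings; see \cite{HKSY,Quy,HQ}. Brenner showed that the class of all ideals need not have a Frobenius test exponent, even in the cone over an elliptic curve \cite[Theorem 2.4]{Br}. His main positive result \cite[Theorem 5.1]{Br} concerns a geometrically normal two-dimensional standard-graded domain $R$ over a finite field. It gives a Frobenius test exponent for the ideals generated by at most $n$ homogeneous elements, provided that $p\geq 4g(n-1)^3$, where $g$ is the genus of $C=\Proj R$.

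In this paper we prove Brenner's theorem for every $p$ (Theorem \ref{ideals}). As in \cite{Br}, it follows from a statement about a locally free sheaf $\shS$ on $C$: if a class $c\in H^1(C,\shS)$ is killed by an iterate of Frobenius, then the number of steps needed is bounded in terms of $C$ and the rank of $\shS$ (Theorem \ref{curve}).

The proof in \cite{Br}, which is the only earlier one we know of, starts from the boundedness of semistable sheaves and derives a finite test for strong semistability. A theorem of Trivedi, which is responsible for the condition on $p$, then bounds the number of pull-backs needed to reach a strong Harder--Narasimhan filtration. Finally, the quotients of this filtration are treated in three cases, by Serre duality, by Frobenius periodicity and the Fitting decomposition, and by Gieseker's results on ample bundles.

We replace this by one observation. An invertible subsheaf of $\shS$ of large degree, or an invertible quotient of very negative degree, can be removed without changing the number of steps needed to kill $c$. When nothing more can be removed, $\shS$ belongs to a finite list. So only finitely many numbers of steps occur, and we take the largest. We never have to study how the Frobenius pull-backs of a sheaf in the list behave.

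Several ingredients are not new. The passage from ideals to syzygy bundles, including the addition of two parameters of high degree, is taken from \cite{Br}. Brenner also moves a class through exact sequences, in his case those of the strong Harder--Narasimhan filtration. Lemma \ref{finite} is a standard boundedness argument; see \cite[Lecture 14]{Mu} for the global generation, and \cite[Lemma 3.2]{BK} for a similar count of bundles by matrices. Lemma \ref{tango} is a weak form of a theorem of Tango \cite[Theorem 15]{Ta}. We prove everything that we need of these.

Sections \ref{secfinite}--\ref{secideals} contain the complete proof. Section \ref{sectight} is a supplement, in which the same method recovers and strengthens the tight closure result \cite[Theorem 6.4]{Br}.

\section{Locally free sheaves on curves over a finite field}
\label{secfinite}

Throughout, $\FF$ is a finite field of characteristic $p$, and $C$ is a smooth, projective, geometrically connected curve of genus $g$ over $\FF$ with canonical sheaf $\omega$. We abbreviate $H^i(C,-)$ to $H^i(-)$. The zero sheaf counts as locally free of rank $0$.

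\begin{lemma}
\label{finite}
Let $\shL$ be an invertible sheaf on $C$ of degree $\ell>g$, and let $r\in\NN$. Up to isomorphism, there are only finitely many locally free sheaves $\shS$ of rank at most $r$ such that
\begin{equation}
\label{star}
H^0(\shS\otimes\shL^{-1})=0 \quad\text{and}\quad H^1(\shS\otimes\shL)=0 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\shS\otimes\shL^2$ is globally generated. This can be checked over the algebraic closure of $\FF$. Since $\ell>g$, Riemann--Roch shows that every closed point $x$ lies on an effective divisor $D\in|\shL|$. Since $H^1(\shS\otimes\shL)=0$, the global sections of $\shS\otimes\shL^2$ map onto its sections over $D$, and hence onto its fibre at $x$.

A non-zero section of $\shL^3$ embeds $\shS\otimes\shL^{-1}$ into $\shS\otimes\shL^2$, with a torsion cokernel whose sections have dimension at most $N:=3r\ell$. Since $H^0(\shS\otimes\shL^{-1})=0$, we get $\dim H^0(\shS\otimes\shL^2)\leq N$. So there is a surjection $(\shL^{-2})^{\oplus N}\to\shS$.

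By Serre duality, $\shS^\vee\otimes\omega$ also satisfies \eqref{star}, so it too is a quotient of $(\shL^{-2})^{\oplus N}$. Dualizing gives an injection $\shS\to(\omega\otimes\shL^2)^{\oplus N}$. Thus $\shS$ is isomorphic to the image of a homomorphism
$$(\shL^{-2})^{\oplus N}\lra(\omega\otimes\shL^2)^{\oplus N}.$$
Such a homomorphism is an $N\times N$ matrix with entries in the finite set $H^0(\omega\otimes\shL^4)$.
\end{proof}

\section{Frobenius test exponents for cohomology classes}
\label{seccurve}

Let $\Phi:C\to C$ be the absolute Frobenius. Pull-back by $\Phi^e$ preserves exact sequences of locally free sheaves, and it sends an invertible sheaf $\shM$ to $\shM^{p^e}$. It induces maps $\Phi^{e*}:H^1(\shS)\to H^1(\Phi^{e*}\shS)$ which are natural in $\shS$.

\begin{lemma}
\label{tango}
Let $\shM$ be an invertible sheaf with $\deg\shM<-g$. Then $\Phi^{e*}:H^1(\shM)\to H^1(\shM^{p^e})$ is injective for all $e$.
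\end{lemma}

\begin{proof}
Since $\deg\shM^p<-g$ as well, it suffices to treat $e=1$. The local functions with zero differential are the $p$-th powers. So we have an exact sequence
$$0\lra\O_C\lra\Phi_*\O_C\stackrel{d}{\lra}\shB\lra0$$
with $\shB\subseteq\Phi_*\omega$. Tensor it with $\shM$ and use the projection formula. Then the kernel of $\Phi^*$ on $H^1(\shM)$ is a quotient of $H^0(\shM\otimes\shB)\subseteq H^0(\shM^p\otimes\omega)$. This group is zero, because $p\deg\shM+2g-2<0$.
\end{proof}

\begin{theorem}
\label{curve}
For every $r\in\NN$ there is a number $b$ with the following property. If $\shS$ is a locally free sheaf on $C$ of rank at most $r$, and if $c\in H^1(\shS)$ satisfies $\Phi^{e*}(c)=0$ for some $e$, then $\Phi^{b*}(c)=0$.
\end{theorem}

\begin{proof}
Define the \emph{order} of a pair $(\shS,c)$ to be the least $e$ with $\Phi^{e*}(c)=0$, or $\infty$ if there is none. Fix an invertible sheaf $\shL$ of degree $\ell>3g$. The groups $H^1(\shS)$ are finite. So by Lemma \ref{finite} there are, up to isomorphism, only finitely many pairs $(\shS,c)$ for which $\shS$ has rank at most $r$ and satisfies \eqref{star}. Let $b$ be the largest finite order among them.

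Now let $\nu<\infty$ be the order of any pair of rank at most $r$. Among the pairs of order $\nu$, choose $(\shS,c)$ with $\rk\shS$ minimal. We show that $\shS$ satisfies \eqref{star}, which gives $\nu\leq b$.

Suppose that $H^0(\shS\otimes\shL^{-1})\neq0$. Saturating the image of a non-zero map $\shL\to\shS$, we obtain an exact sequence of locally free sheaves
$$0\lra\shM\lra\shS\lra\shS'\lra0,$$
where $\shM$ is invertible of degree at least $\ell>3g$. For every $e$ we have $H^1(\shM^{p^e})=0$, so $H^1(\Phi^{e*}\shS)\to H^1(\Phi^{e*}\shS')$ is injective. Hence the image of $c$ in $H^1(\shS')$ also has order $\nu$. This contradicts the minimality of the rank.

Suppose that $H^1(\shS\otimes\shL)\neq0$. Serre duality gives a non-zero map $\shS\to\omega\otimes\shL^{-1}$. Its kernel and image form an exact sequence of locally free sheaves
$$0\lra\shS'\lra\shS\lra\shM\lra0,$$
where $\shM$ is invertible of degree at most $2g-2-\ell<-g$. The image of $c$ in $H^1(\shM)$ is killed by $\Phi^{\nu*}$, so it is zero by Lemma \ref{tango}. Hence $c$ comes from a class $c'\in H^1(\shS')$. For every $e$ we have $H^0(\shM^{p^e})=0$, so $H^1(\Phi^{e*}\shS')\to H^1(\Phi^{e*}\shS)$ is injective. Hence $c'$ also has order $\nu$, which again contradicts minimality.
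\end{proof}

\begin{remark}
\label{explicit}
The proof gives an explicit, though very large, bound. If $c$ has finite order $\nu$, then its pull-backs have the orders $\nu,\nu-1,\ldots,0$, and each of these is attained on the finite list of pairs. So $\nu$ is less than the length of the list. A curve over a finite field has a divisor of degree one, by F.~K.~Schmidt's theorem, so we may take $\ell=3g+1$. The matrices in Lemma \ref{finite} have $9r^2\ell^2$ entries, taken from a space of dimension $4\ell+g-1\leq5\ell-1$. Moreover, $H^1(\shS\otimes\shL)=0$ implies $\dim H^1(\shS)\leq r\ell$. Therefore
$$b=|\FF|^{\,45\,r^2(3g+1)^3}$$
has the property stated in Theorem \ref{curve}.
\end{remark}

\section{Frobenius test exponents for homogeneous ideals}
\label{secideals}

Let $R$ be a normal two-dimensional standard-graded domain with $R_0=\FF$, and put $C=\Proj R$. By normality, $R_m=H^0(\O_C(m))$ for every integer $m$. In particular, $C$ is a normal projective curve with $H^0(\O_C)=\FF$. As $\FF$ is perfect, $C$ is smooth and geometrically connected.

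\begin{theorem}
\label{ideals}
Let $R$ be a normal two-dimensional standard-graded domain over a finite field of any characteristic $p$, and let $n\in\NN$. Then the ideals of $R$ generated by at most $n$ homogeneous elements have a common Frobenius test exponent.
\end{theorem}

\begin{proof}
Let $b$ be the number given by Theorem \ref{curve} for $r=n+1$. Let $I=(f_1,\ldots,f_n)$ with homogeneous $f_i$, and let $f\in I^F$. The ideals $I^{[q]}$ are homogeneous, and the homogeneous components of $f^q$ are the $q$-th powers of those of $f$. So we may assume that $f$ is homogeneous, say of degree $m$.

Choose homogeneous parameters $f_{n+1},f_{n+2}$ of degree greater than $m$, and put $J=(f_1,\ldots,f_{n+2})$. For degree reasons, $f^q\in I^{[q]}$ is equivalent to $f^q\in J^{[q]}$. The generators of $J$ have no common zero on $C$. With $d_i=\deg f_i$, they therefore define an exact sequence
\begin{equation}
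\label{syz}
0\lra\shS\lra\bigoplus_{i=1}^{n+2}\O_C(m-d_i)\xrightarrow{\,f_1,\ldots,f_{n+2}\,}\O_C(m)\lra0,
\end{equation}
where $\shS$ is locally free of rank $n+1$. Let $c\in H^1(\shS)$ be the image of $f$ under the connecting homomorphism.

For $q=p^e$, the pull-back of \eqref{syz} by $\Phi^e$ is the corresponding sequence for $f_1^q,\ldots,f_{n+2}^q$ in degree $qm$. Its connecting homomorphism sends $f^q$ to $\Phi^{e*}(c)$ and has kernel $(J^{[q]})_{qm}$. Hence
$$f^{p^e}\in I^{[p^e]}\quad\Longleftrightarrow\quad\Phi^{e*}(c)=0 .$$
This holds for some $e$, so by Theorem \ref{curve} it holds for $e=b$.
\end{proof}

\section{Tight closure test exponents}
\label{sectight}

Let $R$ be as in Section \ref{secideals}. An element $f$ lies in the tight closure $I^*$ if there is some $w\neq0$ with $wf^q\in I^{[q]}$ for all large $q$. A \emph{test element} is an element $z\neq0$ such that $zf^q\in I^{[q]}$ for all $I$, all $f\in I^*$ and all $q$. Following Hochster and Huneke \cite{HH2}, we call $p^b$ a \emph{test exponent} for $z$ and $I$ if the relation $zf^q\in I^{[q]}$ for a single $q\geq p^b$ forces $f\in I^*$. For parameter ideals, uniform test exponents were found by Sharp \cite{Sh}.

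We need the following variant of Lemma \ref{tango}.

\begin{lemma}
\label{twisted}
Let $z$ be a non-zero section of an invertible sheaf $\shN$ on $C$, and choose $e_0$ with $p^{e_0}>\deg\shN$. There is a number $a\geq\max(g,\deg\shN)$ such that the map
$$H^1(\shM)\lra H^1(\shM^{p^e}\otimes\shN),\qquad c\longmapsto z\,\Phi^{e*}(c),$$
is injective for every $e\geq e_0$ and every invertible sheaf $\shM$ with $\deg\shM<-a$.
\end{lemma}

\begin{proof}
Put $q=p^{e_0}$, and let $\shQ$ be the cokernel of the injection $\O_C\to\Phi^{e_0}_*\shN$ given by $u\mapsto zu^q$. We claim that $\shQ$ is torsion-free. Let $t$ be a uniformizer at a closed point, and suppose that $t^qh=zu^q$ for germs $h$ of $\shN$ and $u$ of $\O_C$. The section $z$ vanishes to order less than $q$, so $t$ divides $u$. Then $h=z(u/t)^q$ is zero in $\shQ$, which proves the claim.

Thus $\shQ$ is locally free, and it embeds into $\shA^{\oplus s}$ for some invertible sheaf $\shA$ and some $s$. Let $a=\max(g,\deg\shN,\deg\shA)$. If $\deg\shM<-a$, then $H^0(\shM\otimes\shQ)=0$, and the projection formula gives the assertion for $e=e_0$. For larger $e$, apply Lemma \ref{tango} to $\Phi^{(e-e_0)*}$, and then the case just proved to $\shM^{p^{e-e_0}}$.
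\end{proof}

\begin{theorem}
\label{tight}
Let $R$ be a normal two-dimensional standard-graded domain over a finite field, let $z\in R$ be a homogeneous test element, and let $n\in\NN$. Then there is a number $b$ such that $p^b$ is a test exponent for $z$ and every ideal generated by at most $n$ homogeneous elements.
\end{theorem}

\begin{proof}
Put $\shN=\O_C(\deg z)$, and take $e_0$ and $a$ from Lemma \ref{twisted}. To a pair $(\shS,c)$ we attach the set
$$E(\shS,c)=\{e\geq e_0:\ z\,\Phi^{e*}(c)=0\text{ in }H^1(\Phi^{e*}\shS\otimes\shN)\}.$$
We claim that pairs of rank at most $n+1$ give only finitely many different sets. Fix $\shL$ of degree $\ell>2g+a$. Let $E$ be a non-empty set which occurs, and choose a pair $(\shS,c)$ of minimal rank with $E(\shS,c)=E$. By Lemma \ref{finite} it suffices to show that $\shS$ satisfies \eqref{star}.

If it does not, we have one of the two exact sequences from the proof of Theorem \ref{curve}. In the first case $H^1(\shM^{p^e}\otimes\shN)=0$ for all $e$, so the image $c'\in H^1(\shS')$ of $c$ satisfies $E(\shS',c')=E$. In the second case $\deg\shM<-a$. Since $E$ is non-empty, Lemma \ref{twisted} shows that $c$ maps to zero in $H^1(\shM)$, so $c$ comes from some $c'\in H^1(\shS')$. Since $H^0(\shM^{p^e}\otimes\shN)=0$ for all $e$, we again get $E(\shS',c')=E$. Both cases contradict minimality, and the claim follows.

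Some of these finitely many sets are finite. Choose $b\geq e_0$ larger than all their elements. Let $I$ be generated by at most $n$ homogeneous elements, and suppose that $zf^{p^e}\in I^{[p^e]}$ for some $e\geq b$. This relation passes to the homogeneous components of $f$, so we may assume that $f$ is homogeneous of degree $m$.

Form $(\shS,c)$ as in the proof of Theorem \ref{ideals}, now with parameters of degree greater than $m+\deg z$. Tensoring the pull-backs of \eqref{syz} with $\shN$ shows that
$$E(\shS,c)=\{j\geq e_0:\ zf^{p^j}\in I^{[p^j]}\}.$$
This set contains $e\geq b$, so it is infinite. Hence for every power $q$ of $p$ there is a power $Q\geq q$ with $zf^Q\in I^{[Q]}$. Then $(zf^q)^{Q/q}\in I^{[Q]}$, so $zf^q\in(I^{[q]})^F\subseteq(I^{[q]})^*$. As $z$ is a test element, we get $z^2f^q\in I^{[q]}$ for every $q$. Therefore $f\in I^*$.
\end{proof}

\begin{remark}
Homogeneous test elements exist. If $A$ is a domain of finite type over a field of characteristic $p$, and $0\neq x\in A$ is such that $A_x$ is regular, then a power of $x$ is a test element \cite[Theorem 6.1]{HH1}. This applies to every non-zero $x\in R_1$, because $C$ is smooth.

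In \cite[Theorem 6.4]{Br}, the ring $R$ is assumed to be Gorenstein with $p\geq4g(n-1)^3$. The conclusion there is that, for a suitable $b$, one has $f\in I^*$ as soon as $zf^{p^e}\in I^{[p^e]}$ for all $z$ in the test ideal and all $e\leq b$. Theorem \ref{tight} gives this without either assumption, and it needs only one $z$ and one $e$.
\end{remark}

\end{document}
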